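\documentclass{amsart}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}

\title[Failure of the matricial Grothendieck theorem]{A short proof of the failure of\\ the matricial Grothendieck theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Grothendieck's theorem, operator spaces, commuting contractions}

\begin{document}

\begin{abstract}
Araiza, Junge and Palazuelos proved that the maximal and the symmetrized Haagerup norms on $\ell_1\otimes\ell_1$ are not equivalent at the matrix level. We give an elementary proof, which consists of expanding one square and writing down two commuting families of partial isometries. It yields the same estimates in smaller dimensions. It also needs only column coefficients, which answers a question of the same authors.
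\end{abstract}

\maketitle

\section{Introduction and main results}

Grothendieck proved in his R\'esum\'e \cite{Gr} that bounded bilinear forms on commutative C*-algebras factor through Hilbert space. Pisier \cite{Pi78} and Haagerup \cite{Ha} removed the commutativity assumption. In the language of operator spaces, Blecher \cite{Bl} conjectured that for all C*-algebras $A$ and $B$,
\begin{equation}\label{eq:blecher}
A^*\otimes_{\min}B^*=A^*\otimes_\mu B^*\qquad\text{completely isomorphically},
\end{equation}
where $\otimes_\mu$ is the symmetrization of the Haagerup tensor product $\otimes_h$. The scalar level of this problem was settled by Pisier--Shlyakhtenko and Haagerup--Musat.

\begin{theorem}[\cite{PS,HM}]
Let $u$ be a bilinear form on $A\times B$ that induces a complete contraction from $A$ to $B^*$. Then $u=u_1+u_2$ with
\[
\|u_1\|_{(A\otimes_hB)^*}+\|u_2^t\|_{(B\otimes_hA)^*}\le 2,
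\]
where $u_2^t(b,a)=u_2(a,b)$.
\end{theorem}

The matrix level \cite[Problem 21.2]{Pi12} stayed open until Araiza, Junge and Palazuelos \cite{AJP} disproved \eqref{eq:blecher}, first for the compact operators $S_\infty=S_\infty(\ell_2)$ and then, as their main result, for $c_0$. In both cases they separated $\mu$ even from the maximal norm, which dominates the minimal one. Their first example has coefficients in the column space $C$, while the second needs matrix coefficients. They asked whether columns suffice in the commutative case too \cite[Remark 4.2]{AJP}.

We show that they do, and this stronger statement turns out to have a simpler proof. Below, ``$\neq$ isomorphically'' means that the two norms are not equivalent on the algebraic tensor product.

\begin{theorem}\label{thm:column}
$C\otimes_{\min}(\ell_1\otimes_{\max}\ell_1)\neq C\otimes_{\min}(\ell_1\otimes_\mu\ell_1)$ isomorphically.
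\end{theorem}

A column is a matrix, and $\ell_1$ is the diagonal of the trace class $S_1=S_\infty^*$. Both theorems of \cite{AJP} therefore follow, and we recover their quantitative forms with the same constants.

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{AJP}}]\label{thm:AJP}
We have
\begin{align*}
C\otimes_{\min}(S_1\otimes_{\max}S_1)&\neq C\otimes_{\min}(S_1\otimes_\mu S_1)&&\text{isomorphically},\\
S_\infty\otimes_{\min}(\ell_1\otimes_{\max}\ell_1)&\neq S_\infty\otimes_{\min}(\ell_1\otimes_\mu\ell_1)&&\text{isomorphically}.
\end{align*}
\end{theorem}

The proof in \cite{AJP} starts from a tensor in $C_{n^4}\otimes S_1^n\otimes S_1^n$ modelled on the CHSH$_n$ game. Its $\mu$ norm is bounded from below by computing the norm of a dual tensor in iterated Haagerup products. Both tensors are then carried to commutative spaces by maps derived from quantum teleportation, and the norms are followed through this transfer. The later paper \cite{AJP2} obtains the counterexample on $S_1$ from no-signalling values of games, but its authors note that this approach does not cover $\ell_1$. We know of no other proof for $\ell_1$.

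Here we work in $\ell_1$ from the start, with no dual tensor, no Haagerup product identities and no teleportation. The ingredients come from earlier work. Our array of coefficients is, up to a change of variables, the one with which Bri\"et and Palazuelos \cite{BP} disproved the \emph{trilinear} operator space Grothendieck theorem (see Remark \ref{rem:BP}). As in their paper, the upper bound begins by differencing a cubic phase, and the lower bound uses nilpotent commuting contractions of the kind introduced by Varopoulos \cite{Va} and Crabb--Davie \cite{CD}. The upper bound ends with the Fourier matrix estimate used in \cite[Lemma 3.3]{AJP}, following Bavarian and Shor \cite{BS}. Our contribution is to read one leg of the trilinear example as a column, and to observe that these tools then settle the bilinear problem directly.

\section{Preliminaries}

\subsection{The two tensor norms}

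We follow the terminology of \cite{PiBook}. Let $X,Y$ be operator spaces, and let $w=\sum_k m_k\otimes u_k\otimes v_k$ be a finite sum, where $u_k\in X$, $v_k\in Y$, and the $m_k$ are scalar matrices of a common, possibly rectangular, size. For linear maps $T:X\to\mathcal B(H)$ and $S:Y\to\mathcal B(H)$ put
\[
w(T,S)=\sum_k m_k\otimes T(u_k)S(v_k).
\]
The matrix norms of $X\otimes_\mu Y$ and $X\otimes_{\max}Y$ are given by
\begin{align}
\|w\|_\mu&=\sup\big\{\|w(T,S)\|:\ [T(u),S(v)]=0\text{ for all }u,v\big\},\label{eq:mu}\\
\|w\|_{\max}&=\sup\big\{\|w(T,S)\|:\ [T(u),S(v)]=[T(u),S(v)^*]=0\text{ for all }u,v\big\},\label{eq:max}
\end{align}
where $H$ is any Hilbert space and $T,S$ are complete contractions; see \cite{OP} and \cite[Section 2]{AJP}. Adding zero rows or columns to the $m_k$ changes neither norm.

The $\mu$ norm is also commonly described as $\inf\{\|w_1\|_h+\|w_2^t\|_h:w=w_1+w_2\}$, where $t$ exchanges $X$ and $Y$. This infimum dominates \eqref{eq:mu}. Indeed, $\|w_1(T,S)\|\le\|w_1\|_h$ by the definition of the Haagerup norm, and $\|w_2(T,S)\|=\|w_2^t(S,T)\|\le\|w_2^t\|_h$ when the ranges commute. Our lower bounds thus hold for either description.

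\subsection{The spaces $C_n$ and $\ell_1^n$}

Let $(e_s)$ and $(f_x)$ be the canonical bases of $C_n=M_{n,1}$ and $\ell_1^n=(\ell_\infty^n)^*$, both indexed by $\Z_n$. A column of operators has norm
\[
\Big\|\sum_s e_s\otimes Z_s\Big\|=\Big\|\sum_sZ_s^*Z_s\Big\|^{1/2}.
\]
Since $CB(\ell_1^n,\mathcal B(H))=\ell_\infty^n\otimes_{\min}\mathcal B(H)$ isometrically, a complete contraction $T:\ell_1^n\to\mathcal B(H)$ is the same thing as a family of contractions $T_x=T(f_x)$. The following routine fact places $\ell_1^n$ inside the other spaces that we need.

\begin{lemma}\label{lem:embed}
Let $A$ be $c_0$, $S_\infty$, $\ell_\infty^m$ or $M_m$, where $m\ge n$. There is a linear map $j:\ell_1^n\to A^*$ such that $\Id\otimes j\otimes j$ preserves both \eqref{eq:mu} and \eqref{eq:max}.
\end{lemma}

\begin{proof}
Let $d:\ell_\infty^n\to A$ put a vector in the first $n$ diagonal positions, and let $q:A\to\ell_\infty^n$ read off these positions. Both are complete contractions and $qd=\Id$. Hence $j=q^*$ and $p=d^*$ are complete contractions with $pj=\Id$. By composing $T$ and $S$ with these maps in \eqref{eq:mu} and \eqref{eq:max}, we see that $\Id\otimes j\otimes j$ and its left inverse $\Id\otimes p\otimes p$ are contractive for both norms.
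\end{proof}

\section{Proof of Theorem \ref{thm:column}}

By Lemma \ref{lem:embed} with $A=c_0$, it is enough to prove the next theorem, in which the ratio of the two norms is at least $n^{1/4}/\sqrt2$. All indices run over $\Z_n$.

\begin{theorem}\label{thm:quant}
Let $n$ be a prime, let $\omega=e^{2\pi i/n}$, and set
\[
\zeta_n=\sum_{x,y}\omega^{x^2y}\,e_{x+y}\otimes f_x\otimes f_y\in C_n\otimes\ell_1^n\otimes\ell_1^n.
\]
Then $\|\zeta_n\|_{\max}\le\sqrt2\,n^{5/4}$ and $\|\zeta_n\|_\mu\ge n^{3/2}$.
\end{theorem}

For families of contractions $(T_x)$ and $(S_y)$ on a Hilbert space, $\zeta_n(T,S)$ is the column with entries
\[
Z_s=\sum_{x+y=s}\omega^{x^2y}\,T_xS_y .
\]
We prove one lemma for each bound.

\begin{lemma}\label{lem:upper}
If the contractions $T_x,S_y$ satisfy $[T_x,S_y]=[T_x,S_y^*]=0$ for all $x,y$, then $\|\sum_sZ_s^*Z_s\|\le2n^{5/2}$.
\end{lemma}

\begin{proof}
Two pairs of indices with the same sum can be written uniquely as $(x,y+h)$ and $(x+h,y)$. The difference of their exponents is
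\[
(x+h)^2y-x^2(y+h)=2hxy-hx^2+h^2y.
\]
By hypothesis, $S_{y+h}^*$ commutes with $T_x^*T_{x+h}$. Therefore
\[
\sum_sZ_s^*Z_s=\sum_h\ \sum_{x,y}\big(\omega^{-hx^2}T_x^*T_{x+h}\big)\;\omega^{2hxy}\;\big(\omega^{h^2y}S_{y+h}^*S_y\big).
\]
For fixed $h$, the inner sum is the product of a row of $n$ contractions, the scalar matrix $F_h=(\omega^{2hxy})_{x,y}$, and a column of $n$ contractions. Its norm is thus at most $\sqrt n\,\|F_h\|\sqrt n$. We always have $\|F_h\|\le n$. If $2h\ne0$, then $F_h^*F_h=nI$ because $n$ is prime, so $\|F_h\|=\sqrt n$. For odd $n$ this gives
\[
\Big\|\sum_sZ_s^*Z_s\Big\|\le n^2+(n-1)n^{3/2}\le2n^{5/2}.
\]
For $n=2$, the trivial bound $n^3$ is already smaller than $2n^{5/2}$.
\end{proof}

Without the condition on adjoints, the operators can cancel all the phases.

\begin{lemma}\label{lem:lower}
There are contractions $T_x,S_y$ with $[T_x,S_y]=0$ for all $x,y$ and $\|\sum_sZ_s^*Z_s\|\ge n^3$.
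\end{lemma}

\begin{proof}
Take a Hilbert space of dimension $3n+1$ with orthonormal basis $\xi$, $(a_x)_x$, $(b_y)_y$, $(c_s)_s$. Define
\[
T_x\xi=a_x,\qquad S_y\xi=b_y,\qquad T_xb_y=S_ya_x=\omega^{-x^2y}c_{x+y},
\]
and let each operator vanish on the remaining basis vectors. Each $T_x$ and each $S_y$ sends $n+1$ basis vectors to orthonormal vectors and the others to zero, so it is a partial isometry. The products $T_xS_y$ and $S_yT_x$ both send $\xi$ to $\omega^{-x^2y}c_{x+y}$ and every other basis vector to zero, so they are equal. Finally, $Z_s\xi=nc_s$ for every $s$, whence
\[
\Big\|\sum_sZ_s^*Z_s\Big\|\ge\sum_s\|Z_s\xi\|^2=n^3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
We have $\|\zeta_n(T,S)\|^2=\|\sum_sZ_s^*Z_s\|$. The first bound follows from \eqref{eq:max} and Lemma \ref{lem:upper}, and the second from \eqref{eq:mu} and Lemma \ref{lem:lower}.
\end{proof}

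\section{Proof of Theorem \ref{thm:AJP}}

The same tensor gives both assertions.

\begin{proof}[Proof of Theorem \ref{thm:AJP}]
Let $n$ be a prime, and let $A$ and $j$ be as in Lemma \ref{lem:embed}. By Theorem \ref{thm:quant}, the element $w_n=n^{-1/2}(\Id\otimes j\otimes j)(\zeta_n)$ of $C_n\otimes A^*\otimes A^*$ satisfies
\begin{equation}\label{eq:final}
\|w_n\|_{\max}\le\sqrt2\,n^{3/4}\qquad\text{and}\qquad\|w_n\|_\mu\ge n.
\end{equation}
Let $n\to\infty$. The choice $A=S_\infty$, with $C_n\subset C$, gives the first assertion. The choice $A=c_0$, with $C_n\subset S_\infty$, gives the second.
\end{proof}

\begin{remark}
Theorems 3.1 and 4.1 of \cite{AJP} assert the estimates \eqref{eq:final}, for every prime $n$, for an element of $C_{n^4}\otimes S_1^n\otimes S_1^n$ and an element of $M_{n^6}\otimes\ell_1^{n^2}\otimes\ell_1^{n^2}$, respectively. To recover them, take $A=M_n$ and $A=\ell_\infty^{n^2}$ above and pad the coefficients with zeros. In terms of the dimension $N$ of $\ell_1^N$, the separation improves from order $N^{1/8}$ to order $N^{1/4}$.
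\end{remark}

\begin{remark}\label{rem:BP}
The trilinear form of \cite{BP} gives the coefficient $\omega^{r^3}$ to each three-term progression in $\Z_n$ with common difference $r$. Consider the progression $(x,\frac{x+y}2,y)$ and the identity
\[
6x^2y=(y-x)^3+(x+y)^3-2y^3.
\]
They show that, for $n\ge5$, this form and $\zeta_n$ have the same coefficients up to relabelling, unimodular factors on the basis vectors and the choice of primitive root of unity. In \cite{BP}, three differencing steps bound the form by a Gowers norm. For the column norm a single step, followed by the norm of the Fourier matrix, is enough.
\end{remark}

\end{document}
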